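# The structure of two-level orthogonal arrays of strength three with more than 7N/24 factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of doubling and projection describes the *regular* two-level designs of resolution IV with many factors. We prove a structure theorem without regularity. The rows of any two-level orthogonal array of strength three with $N$ runs and $n>7N/24$ factors can be partitioned into mirror-image pairs and copies of the 16-run design of resolution V. In particular, the array is a foldover if $n>5N/16$, which was previously known for $n\ge N/3$. Both constants are best possible. We deduce that the repeatedly doubled $2^{5-1}$ design has generalized minimum aberration among all designs. The main tool is a sharp dimension bound for triorthogonal binary codes. We also prove Bajnok's conjectured lower bound for spherical 3-designs of odd size.

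## 1. Introduction

An $\mathrm{OA}(N,n)$ is an $N\times n$ matrix $X$ with entries $\pm1$ that is an orthogonal array of strength three. Equivalently, its rows $x_j$ satisfy
$$\sum_j x_jx_j^{\mathsf T}=NI,\qquad \sum_j x_j^{\otimes3}=0. \tag{1}$$
Regular designs of resolution at least IV are the linear examples. A *mirror pair* is a pair of rows $x,-x$. An array is a *foldover* if its rows split into mirror pairs.

### Previous results

For regular designs, Davydov and Tombak [9] (see also [4]) determined the structure when $n\ge N/4+2$. Chen and Cheng [6] expressed this in terms of doubling and projection:

- If $n>5N/16$, the design is a foldover.
- If $n>9N/32$, it is a foldover or a projection of a repeated double of the $2^{5-1}$ design $X_{16}$ defined by $I=ABCDE$.

They proved that for $9N/32\le n\le5N/16$ the minimum aberration regular designs are of the second kind. Xu and Cheng [17] extended this to $n\ge17N/64$.

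These proofs use the group structure of a regular design. For arbitrary arrays, the best result I know is Butler's theorem [5] that an $\mathrm{OA}(N,n)$ with $n\ge N/3$ is a foldover. The threshold matters in practice, because a foldover has at most $N/2-1$ degrees of freedom for two-factor interactions, while other arrays can have many more [7, 15].

### New results

A *16-block* is a $16\times n$ matrix in which every column is, up to sign, one of the five columns of $X_{16}$, and all five occur. Row order is ignored. The five multiplicities $(n_1,\dots,n_5)$ form its *type*.

**Theorem 1.** *Let $X$ be an $\mathrm{OA}(N,n)$.*

1. *If $n>7N/24$, the rows of $X$ can be partitioned into mirror pairs and 16-blocks.*
2. *If $n>5N/16$, then $X$ is a foldover.*

*Each statement fails for infinitely many $N$ if equality is allowed.*

Thus the regular threshold $5/16$ holds for all arrays, while the next regular threshold, $9/32$, is replaced by $7/24$. Different blocks may group the columns differently, and pairs and blocks may occur in the same array.

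For any $N\times n$ matrix with entries $\pm1$, put
$$B_l=N^{-2}\sum_{|I|=l}\Big(\sum_j\prod_{a\in I}x_j(a)\Big)^2 .$$
It has *generalized minimum aberration* (GMA) if it sequentially minimizes $B_1,B_2,\dots$ among all such matrices [14].

**Theorem 2.** *Let $N=16k$, where a Hadamard matrix of order $k$ exists, and let $7N/24<n\le5N/16$. Every GMA design is an $\mathrm{OA}(N,n)$ whose rows split into $k$ 16-blocks. If $n=5N/16$, the GMA designs are exactly these arrays. In particular, every repeated double of $X_{16}$ has GMA among all designs.*

The proofs rest on a result about codes. Products of functions on a finite set $S$ are pointwise, and we write $\int f=\sum_{j\in S}f(j)$. Call a linear code $C\subseteq\mathbb F_2^S$, with $S\neq\emptyset$, *admissible* if it contains $1$, separates the points of $S$, and satisfies $\int fgh=0$ for all $f,g,h\in C$. These are the unital triorthogonal spaces without repeated coordinates. They have been classified up to length 38 [13] and recently up to length 54 [16].

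**Theorem 3.** *An admissible code of length $m$ has dimension at most $5m/16$. So does any binary linear code of length $m$ whose weights are divisible by 8.*

Direct sums of the Reed–Muller code $\mathrm{RM}(1,4)$ attain the bound. For weights divisible by 8, Liu [11] obtained the sharp bound under an additional hypothesis on the weights, and length 48 is classified in [2].

Finally, we treat the analogous problem for real vectors. A *spherical 3-design* is a family of $N$ unit vectors in $\mathbb R^n$ with $\sum x_jx_j^{\mathsf T}=(N/n)I$ and $\sum x_j^{\otimes3}=0$. Bajnok [1] constructed them for all odd $N\ge5n/2$ except $(n,N)=(3,9)$ and $(5,13)$. He conjectured that no other odd sizes occur. The best lower bound I know for odd $N$ is about $2.39n$ [3].

**Theorem 4.** *A spherical 3-design in $\mathbb R^n$ with $N<5n/2$ points is antipodal, so $N$ is even. There is none with $(n,N)=(5,13)$.*

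This proves Bajnok's conjecture except for the single case $(3,9)$.

Section 2 proves Theorem 3 by attaching an algebraic curve in characteristic two to the code. Section 3 lifts the near-extremal structure from $\mathbb F_2$ to the integers. Sections 4–6 prove the other theorems.

## 2. Admissible codes

Call $T\subseteq S$ *closed* if $\int1_Tfgh=0$ for all $f,g,h\in C$. An admissible code is *maximal* if no larger code on $S$ is admissible. It is *prime* if it is maximal and its only closed sets are $\emptyset$ and $S$.

Write $C\cdot C$ for the span of all products of two words. If $f\perp C\cdot C$, then $C+\langle f\rangle$ is admissible, because $f^2=f$ and $1\in C$. Hence a maximal code satisfies $C=(C\cdot C)^\perp$, and so $1_TC\subseteq C$ for every closed $T$. It follows that **every maximal code is a direct sum of prime codes with disjoint supports**.

A *simplex subcode* of $C$ is given by a set $T$ of 15 coordinates, identified with $\mathbb F_2^4\setminus\{0\}$, such that $C$ contains every function that is linear on $T$ and zero elsewhere. For a code of length $m$ and dimension $d$, put $\Delta(C)=24d-7m$.

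**Proposition 5.** *Let $C$ be prime, of length $m$ and dimension $d$.*

(a) *We have $d\ge5$ and $7d\le2m+3$. Consequently $m\ge16$, $d\le5m/16$ and $\Delta(C)\le8$.*

(b) *If $\Delta(C)>0$, then for every $j\in S$ there is a simplex subcode whose support avoids $j$.*

The proof adapts three classical devices: Flanders's maximal-rank argument, Harrison's centre of a trilinear form, and the spectral curve of a family of commuting matrices. It also uses these standard facts about reduced projective curves over an algebraically closed field:

- A general hyperplane meets a curve of degree $r$ in $r$ distinct points.
- A connected curve of degree $r$ spans a projective space of dimension at most $r$.
- An irreducible curve of degree $r$ spanning $\mathbb P^r$ is a rational normal curve.

### Step 1. A generic codeword

Let $K$ be the algebraic closure of $\mathbb F_2$, and let $V\subseteq K^S$ be the span of $C$. Then
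$$V=(V\cdot V)^\perp,\qquad g\in V\ \Longrightarrow\ g^2\in V. \tag{2}$$
The second property holds because squaring is additive and fixes $C$. Since $\int g=0$ on $V$, no element of $V$ has exactly one nonzero coordinate.

Call a subspace of $V$ *rational* if it is spanned by elements of $C$. Call $y\in V$ *generic* if it lies in no proper rational subspace and $\dim(V+yV)$ is as large as possible over all $y\in V$. The generic elements form a nonempty Zariski-open set. A generic element takes distinct nonzero values on $S$.

Fix a generic $y$ and put
$$U=\{f\in V:yf\in V\},\qquad W=V+yV,\qquad u=\dim U,\qquad\lambda=d-u.$$
Then $1,y\in U$ and $\dim W=d+\lambda$. Since $y^2\in V$, the space $W$ is orthogonal to itself. Therefore
$$m\ge2\dim W=4d-2u. \tag{3}$$

We claim that
$$U\cdot V\subseteq W,\qquad U\cdot U\subseteq V. \tag{4}$$
Choose $v_1,\dots,v_\lambda\in V$ such that the $yv_i$ form a basis of $W/V$. Suppose $f\in U$, $g\in V$ and $gf\notin W$. For all but finitely many $\epsilon\in K$, the vectors $(y+\epsilon g)v_i$ and $gf$ are independent modulo $V$. Since $(y+\epsilon g)f\equiv\epsilon gf$ modulo $V$, this contradicts the maximality of $\dim W$. This proves the first inclusion. It gives $\int(fg)(f'h)=0$ for $f,f'\in U$ and $g,h\in V$, so $ff'\in V$ by (2).

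By (4) and a dimension count, **every generic element of $U$ gives the same spaces $U$ and $W$**.

### Step 2. Commuting matrices

We use two charts:
$$(a,b)=(1,\ y-t)\quad(t\in K),\qquad\qquad(a,b)=(y,\ 1-sy)\quad(s\in K).$$
In either chart $aV+bV=W$. Multiplication by $b$ is injective on $V$, because $b$ has at most one zero. So $V/bU$ and $W/bV$ both have dimension $\lambda$, and multiplication by $a$ is an isomorphism between them.

By (4), multiplication by any $f\in U$ also maps $V/bU$ to $W/bV$. Composing with the inverse of that isomorphism gives an endomorphism of $V/bU$. Call it $\Phi_f(t)$ in the first chart and $\Psi_f(s)$ in the second. Then
$$\Phi_1=I,\qquad\Phi_y=tI,\qquad\Psi_y=I,\qquad\Psi_1=sI,\qquad\Psi_f(1/t)=\Phi_f(t)/t .$$

The same construction works over $K[t]$. The modules $M=V[t]/bU[t]$ and $W[t]/bV[t]$ have constant fibre dimension, so they are free, and $a$ is an isomorphism between them. Thus $\Phi_f$ is an endomorphism of $M$, that is, a polynomial matrix. The same holds for $\Psi_f$ over $K[s]$.

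Call $t$ *ordinary* if $y-t$ is generic. This holds for $t=0$ and for all but finitely many $t$. For ordinary $t$, define
$$\tau_t(g,h,k)=\int\frac{ghk}{y-t}\qquad(g,h,k\in V).$$
By (2), $\tau_t(g,\cdot,\cdot)=0$ exactly when $g\in(y-t)U$. So $\tau_t$ is a nondegenerate symmetric trilinear form on $E_t=V/(y-t)U$.

The vector $\Phi_fg$ is represented by an element of $V$ of the form $fg+(y-t)g''$ with $g''\in V$. Hence
$$\tau_t(\Phi_fg,h,k)=\int\frac{fghk}{y-t}. \tag{5}$$
Thus $\Phi_f$ can be moved from any argument of $\tau_t$ to any other. In particular,
$$\tau_t(\Phi_f\Phi_{f'}g,h,k)=\tau_t(g,\Phi_fh,\Phi_{f'}k)=\tau_t(\Phi_{f'}\Phi_fg,h,k).$$
So the $\Phi_f$ commute for ordinary $t$, and hence identically. The $\Psi_f$ commute as well.

**Claim.** *For ordinary $t$, every joint generalized eigenspace of the $\Phi_f(t)$ has dimension at least 3.*

Let $E'$ be such a space, of dimension $e$, and let $E''$ be the sum of the others. The projection onto $E'$ is a polynomial in the $\Phi_f$, so $\tau_t(E',E'',E_t)=0$. Let $\Pi\subseteq E_t^*\subseteq V^*$ be the annihilator of $E''$, which has dimension $e$. The forms $\tau_t(g,\cdot,\cdot)$ with $g\in E'$ make up an $e$-dimensional space of symmetric tensors in $\Pi\otimes\Pi$.

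Symmetric tensors are dual to quadratic forms on $\Pi$. For $c\in C$ we have $c^2=c$, so these tensors annihilate the quadratic form
$$q_c(\xi)=\xi(c)^2-\xi(c)\xi(1).$$
Hence the restrictions of the $q_c$ to $\Pi$ span a space of dimension at most $e(e+1)/2-e$. This is $0$ if $e=1$ and $1$ if $e=2$. In either case they have a common zero $\xi\ne0$ in $\Pi$.

Then $\xi(c)\in\{0,\xi(1)\}$ for all $c\in C$, so $\ker\xi$ is a proper rational subspace. It contains $y-t$, because $\xi$ vanishes on $(y-t)U$. This contradicts the genericity of $y-t$ and proves the claim.

### Step 3. The curve

Let $\Gamma\subseteq\mathbb P(U^*)$ be the set of points $[p]$ for which there exist $0\ne\xi\in V^*$ and $\eta\in W^*$ with
$$\eta(fg)=p(f)\xi(g)\qquad(f\in U,\ g\in V).$$
Equivalently, $p\otimes\xi$ vanishes on the kernel of $U\otimes V\to W$ for some $\xi\neq 0$. So $\Gamma$ is Zariski-closed, and it does not depend on the choice of generic $y\in U$. It contains the evaluation functionals $p_j$, $j\in S$, which span $U^*$.

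No point of $\Gamma$ has $p(1)=p(y)=0$, since that would force $\eta=0$. So each point can be normalized, in one of the charts, by $p(a)=1$ and $p(b)=0$. The defining condition then says that $\eta$ is a functional on $W/bV$ and that $\xi=\eta(a\,\cdot)$ is a common left eigenvector of the matrices of Step 2, with eigenvalues $p(f)$. Thus the points of $\Gamma$ are exactly the joint eigenvalues of those matrices.

Let $R\subseteq\operatorname{End}(M)$ be the commutative algebra generated by the $\Phi_f$. The $R$-module $M$ is faithful and finitely generated. Therefore the maximal ideals of $R$ correspond to the joint eigenvalues, that is, to the points of $\Gamma$ with $p(1)\neq0$. Since $R$ is finite and torsion-free over $K[t]$, every irreducible component of its spectrum is a curve dominating the $t$-line. The same holds in the second chart. Hence $\Gamma$, with its reduced structure, is a curve without isolated points.

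By the claim at $t=0$, the hyperplane $p(y)=0$ meets $\Gamma$ in at most $\lambda/3$ points. This holds for every generic $y\in U$, so
$$\deg\Gamma\le\lambda/3. \tag{6}$$

### Step 4. The curve is connected

Suppose $\Gamma$ is a disjoint union of Zariski-closed sets $\Gamma'$ and $\Gamma''$. In each chart, the matrix algebra has an idempotent $\pi$ equal to 1 on $\Gamma'$ and to 0 on $\Gamma''$. For $t\ne0$ the two idempotents agree on $E_t$, since both project onto the generalized eigenspaces belonging to $\Gamma'$.

Fix $g,h,k\in V$ and consider the rational function $\varphi(t)=\tau_t(\pi g,h,k)$.

In the first chart, $\pi g$ is represented by an element of $V[t]$. So the finite poles of $\varphi$ are simple and lie among the values $y(j)$. At $t=y(j)$, evaluation at $j$ is a left eigenvector with joint eigenvalue $p_j$. Hence the residue there is $g(j)h(j)k(j)$ if $p_j\in\Gamma'$, and 0 otherwise.

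In the second chart, $\pi g$ is represented by an element of $V[1/t]$. On fixed vectors of $V$ we have $\tau_t=O(t^{-2})$ at infinity, because $\int ghk=0$. So $\varphi=O(t^{-2})$, and its residues sum to zero.

This says that $\{j:p_j\in\Gamma'\}$ is closed. Since $C$ is prime, we may assume that this set is empty, after exchanging $\Gamma'$ and $\Gamma''$ if necessary. Then $\varphi$ has no poles and vanishes at infinity, so $\varphi=0$. Nondegeneracy of $\tau_t$ gives $\pi=0$. Hence $\Gamma'=\emptyset$.

**Proof of Proposition 5(a).** The connected curve $\Gamma$ spans $\mathbb P^{u-1}$. By (6), $u-1\le(d-u)/3$. Thus $d\ge4u-3\ge5$, and (3) gives $m\ge(7d-3)/2\ge16$. It follows that $d\le(2m+3)/7\le5m/16$ and $\Delta(C)\le(72-m)/7\le8$. ∎

### Step 5. Proof of Proposition 5(b)

We use induction on $d$. If $\Delta(C)>0$, then (3) gives $d<7u/2$. So $\lambda<5u/2$, and (6) forces $\deg\Gamma=u-1$. Write $r=u-1$.

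**Case 1: $r=1$.** Then $d\in\{5,6\}$ and $m\le20$. A basis of $C$ containing $1$ embeds $S$ as an affinely spanning subset of $\mathbb F_2^{d-1}$. The indicator of $S$ is orthogonal to all polynomials of degree at most 3. By Reed–Muller duality it has degree at most $d-5$.

If $d=6$, then $S$ is a hyperplane or has 32 points, and both are impossible. So $S=\mathbb F_2^4$ and $C=\mathrm{RM}(1,4)$. The words vanishing at $j$ form the required subcode.

**Case 2: $r\ge2$ and $\Gamma$ is irreducible.** We show that this cannot happen.

The curve $\Gamma$ is a rational normal curve. Choose a coordinate $\theta$ on it with its pole at a point where $p(1)=0$ and its zero at a point where $p(1)\ne0$. Regard $\theta$ as an injective function on $S$ through $j\mapsto p_j$. Then
$$U=\{P(\theta)/q(\theta):\deg P\le r\}$$
for a polynomial $q$ with $\deg q<r$ and $q(0)\ne0$. In particular, $U$ contains $\theta$ and the functions $f_i=\theta^{r-i}/q(\theta)$ for $i=0,1,2$.

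Replace $y$ by a sufficiently general element of $U$. Then, for almost all $t$, there are $r$ distinct joint eigenvalues. By the claim, each generalized eigenspace has dimension at most
$$\lambda-3(r-1)<(11-r)/2<5 .$$

For such $t$, put $L=\Phi_\theta\Phi_{f_2}-\Phi_{f_1}$. Its eigenvalues are zero, so it is nilpotent. Represent $\Phi_{f_2}g$ by $f_2g+(y-t)g''$ with $g''\in V$. By (5),
$$\tau_t(Lg,h,k)=\int\theta g''hk .$$
By (2), this vanishes when $h=k$. So for every $l\ge1$ the symmetric form $\tau_t(L^lg,h,k)$ is alternating.

Suppose $L$ is nonzero on a generalized eigenspace $E'$, and let $L'$ be its last nonzero power there. Then $L'^2=0$ and $\dim E'\le4$, so $L'$ has rank at most 2. The form $\tau_t(L'g,h,k)$ is then a nonzero alternating trilinear form on $E'/\ker L'$, a space of dimension at most 2. This is impossible.

Hence $L=0$ identically, which in the second chart reads $\Psi_\theta\Psi_{f_2}=s\Psi_{f_1}$. Now set $s=0$. The operators act on $V/U$, and $\Psi_fg$ is determined by the class of $fg$ in $W/V$. We have $\Psi_\theta\Psi_{f_2}=0$. Also $\Psi_{f_0}$ is invertible, because the linear form $f_0$ vanishes on $\Gamma$ only at $\theta=0$, where $p(1)\ne0$.

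The powers of $\theta$ span $K^S$, so there is a least $l$ with $\theta^l\notin V$. By (2), $l$ is odd and at least 3. Both $g=\theta^{l-1}$ and $g'=(\theta^{(l+1)/2})^2$ lie in $V$, and $f_0g=f_2g'$. Therefore
$$\Psi_{f_0}\Psi_\theta g=\Psi_\theta\Psi_{f_0}g=\Psi_\theta\Psi_{f_2}g'=0 .$$
So $\Psi_\theta g=0$, which means $\theta^l\in V$. This is a contradiction.

**Case 3: $\Gamma$ is reducible.** Choose an irreducible component $\Gamma_1$ such that the union $\Gamma_2$ of the others is connected. The span of $\Gamma_i$ has dimension at most $\deg\Gamma_i$. The two spans meet, and together they span $\mathbb P^r$. So they meet in exactly one point $[p]$.

Put $T=\{j:p_j\in\Gamma_1\}$. Then $\ker p=U_1+U_2$, where $U_1\ne0$ consists of the linear forms vanishing on $\Gamma_2$, and $U_2\ne0$ of those vanishing on $\Gamma_1$. As functions on $S$, the elements of $U_1$ vanish off $T$ and those of $U_2$ vanish on $T$. In particular $T\ne\emptyset,S$.

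The rational subspace $V_0=\{g\in V:1_Tg\in V\}$ contains $\ker p$. It is proper because $T$ is not closed, so $y\notin V_0$. If $p(1)=0$, then $1_T\in U_1$ and hence $y\in V_0$. Thus $p(1)\ne0$ and $y\in V_0+\langle1\rangle$. By genericity, $V_0+\langle1\rangle=V$. So
$$C=\langle1\rangle\oplus C_1\oplus C_2,$$
where $C_1$ and $C_2$ are nonzero codes with disjoint supports $S_1$ and $S_2$.

A triple product with a factor in $C_1$ or $C_2$ sums to zero over $S_i$. Since $S_i$ is not closed, $|S_i|$ must be odd. At most one point lies outside $S_1\cup S_2$, because $C$ separates points. As $m$ is even, $S=S_1\cup S_2$.

Add a new coordinate $*$ to $S_i$, at which $C_i$ vanishes, and put $C_i'=\langle1\rangle\oplus C_i$ on $S_i\cup\{*\}$. This code is admissible. It is maximal, since the words vanishing at $*$ in a larger admissible code would enlarge $C$. It is prime, since a closed set avoiding $*$ is also closed for $C$.

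The two lengths sum to $m+2$ and the two dimensions to $d+1$. Thus
$$\Delta(C_1')+\Delta(C_2')=\Delta(C)+10 .$$
By (a), both terms on the left are positive. Choose $i$ with $j\notin S_i$. By induction, $C_i'$ has a simplex subcode avoiding $*$. It is a simplex subcode of $C$ avoiding $j$. ∎

### Proof of Theorem 3

For an admissible code, extend it to a maximal one and apply Proposition 5(a) to each prime summand.

Now suppose all weights of $C$ are divisible by 8. By inclusion–exclusion, $\int fgh=0$ on $C$. We may assume that there are no zero coordinates. Pair off equal coordinates as far as possible, and let $S$ be the set left over.

The words vanishing on $S$ form a doubly even code written twice. Doubly even codes are self-orthogonal, so this subcode has dimension at most $(m-|S|)/4$.

If $|S|$ is even and positive, $C|_S+\langle1\rangle$ is admissible. If $|S|$ is odd, add a zero coordinate and then the word $1$. This gives an admissible code of dimension $\dim C|_S+1$ and length $|S|+1$. In all cases $\dim C|_S\le5|S|/16$, and the result follows. ∎

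## 3. Lifting to the integers

**Proposition 6.** *Let $x_j\in\{\pm1\}^n$, $j\in S$, be $m>0$ vectors, no two equal or opposite, with $\sum_jx_j^{\otimes3}=0$. If their real rank $d$ exceeds $7m/24$, then fifteen of them are fifteen rows of a 16-block.*

We first need a selection lemma. For subspaces $Z_b$, write $Z(J)=\sum_{b\in J}Z_b$.

**Lemma 7.** *Given a family of more than $3\kappa$ subspaces $Z_b$ of a $\kappa$-dimensional space, there are an index $i$ and disjoint index sets $J_1,\dots,J_4$ not containing $i$ such that*
$$Z(J_1)\supseteq Z(J_2)\supseteq Z(J_3)\supseteq Z_i$$
*and $Z_i\cap Z(J_4)$ has codimension at most one in $Z_i$.*

*Proof.* Choose a set $J_1$ of at most $\kappa$ indices with the same span as the whole family, and remove it. Choose and remove $J_2$ in the same way.

Call a sequence of subspaces *steep* if each term raises the dimension of the span by at least two. Let $a$ be the greatest length of a steep sequence in the remaining family. Extend such a sequence to a set $J_3$ with the same span as that family and with $|J_3|\le a+(\kappa-2a)$. Remove $J_3$, and let $J_4$ be a longest steep sequence in what is left. Then $|J_4|\le a$.

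At most $3\kappa$ indices have been used. Any unused index $i$ has the required properties. ∎

*Proof of Proposition 6.* **The code.** Let $c\in\{\pm1\}^S$ be the first column of the matrix with rows $x_j$. Write its $a$th column as $c(1-2z_a)$ with $z_a\in\{0,1\}^S$. Let $\Lambda$ be the lattice of **all** integer vectors in the real span of $1$ and the $z_a$. It has rank $d$, and
$$\sum_{j\in S}c(j)F(j)G(j)H(j)=0\qquad(F,G,H\in\Lambda). \tag{7}$$
Since $\mathbb Z^S/\Lambda$ is torsion-free, the reduction $C$ of $\Lambda$ modulo 2 has dimension $d$. The $z_a$ separate points, so $C$ is admissible.

Extend $C$ to a maximal code $\widehat C=\bigoplus_bC_b$, with $C_b$ prime and supported on $S_b$. Put $\kappa=\dim\widehat C/C$. Then
$$0<\Delta(C)=\sum_b\Delta(C_b)-24\kappa .$$
As $\Delta(C_b)\le8$, more than $3\kappa$ summands have $\Delta(C_b)>0$. Apply Lemma 7 to their images $Z_b$ in $\widehat C/C$. By Proposition 5(b), $C_i$ has a simplex subcode $\Sigma$. Let $T\subseteq S_i$ be its support. We show that the rows in $T$ are as required.

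Write $S(J)=\bigcup_{b\in J}S_b$. If the image of $g\in\widehat C$ lies in $Z(J)$, then some element of $\Lambda$ reduces modulo 2 to $g$ plus a word supported on $S(J)$. Call such an element a *$J$-lift* of $g$.

**A congruence.** Let $\Sigma'$ consist of the words of $\Sigma$ whose images lie in $Z(J_4)$. It has codimension at most one in $\Sigma$. We claim that if $H\in\Lambda$ is even on $T$, then
$$\sum_Tff'\cdot(H/2)\equiv0\pmod2\qquad(f\in\Sigma,\ f'\in\Sigma'). \tag{8}$$

For $l=2,3$, let $H_l$ be a $J_1$-lift of the word $1_{S(J_l)}H\bmod2$. Put $H_1=H-H_2-H_3$. Each $H_l$ is even on $T\cup S(J)\cup S(J')$, where
$$(J,J')=(J_2,J_3),\quad(J_3,J_4),\quad(J_2,J_4)\qquad\text{for }l=1,2,3\text{ respectively}.$$
Let $F$ be a $J$-lift of $f$ and $F'$ a $J'$-lift of $f'$. At every point outside $T$, at least two of $F,F',H_l$ are even. So (7) gives $\sum_TcFF'H_l\equiv0\pmod4$. This is (8) for $H_l$, and summing over $l$ proves the claim.

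**The columns on $T$.** The products of two words of $\Sigma$ span a 10-dimensional space on $T=\mathbb F_2^4\setminus\{0\}$. Its orthogonal complement is the 5-dimensional space of affine functions. So every word of $C$ is affine on $T$.

Changing the sign of a column other than the first replaces $z_a$ by $1-z_a$. We may therefore assume that every $z_a$ is linear modulo 2 on $T$. They separate points, so four of them, say $w_1,\dots,w_4$, form a basis of the linear functions. Use these to identify $T$ with $\{0,1\}^4\setminus\{0\}$.

Suppose that $z_a\equiv\sum_{l\in I}w_l\pmod 2$ on $T$, with $|I|\ge2$. Then $H=\sum_{l\in I}w_l-z_a$ is even on $T$, and there
$$H/2\equiv Q:=\sum_{\{l,l'\}\subseteq I}w_lw_{l'}\pmod2 ,$$
where the sum is over two-element subsets. Consider the bilinear form $(f,f')\mapsto\sum_Tff'Q$ on $\Sigma$. It is alternating, because cubics sum to zero over $\mathbb F_2^4$. It is nonzero: take for $f,f'$ the two coordinates complementary to a pair in $I$. So its radical has codimension at least two. By (8), the radical contains $\Sigma'$, a contradiction.

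Hence on $T$ every $z_a$ equals $0$ or one of the $w_l$. It follows that on $T$ every element of $\Lambda$ is an integer combination of $1,w_1,\dots,w_4$.

**The signs on $T$.** Fix $l_1,l_2,l_3\in\{1,2,3,4\}$, not necessarily distinct. For $\nu=1,2,3$, let $F_\nu$ be a $J_\nu$-lift of the word $1_Tw_{l_\nu}\in\Sigma$. At every point outside $T$, at least two of the $F_\nu$ are even. So $\sum_TcF_1F_2F_3\equiv0\pmod4$.

On $T$ we have $F_\nu=w_{l_\nu}+2g_\nu$, with $g_\nu$ an integer combination of $1,w_1,\dots,w_4$. Each sum $\sum_Tcg_\nu w_lw_{l'}$ is even. Therefore
$$\sum_Tc\,w_{l_1}w_{l_2}w_{l_3}\equiv0\pmod4 .$$
Equivalently, $\sum_{v'\ge v}c(v')\equiv0\pmod4$ for every $v\in\{0,1\}^4$ of weight 1, 2 or 3. Since $c=\pm1$, downward induction on the weight gives
$$c(v)=(-1)^{|v|}c(1,1,1,1).$$

Extend $c$ to $v=0$ by this formula. The five columns $c$ and $c(1-2w_l)$ on $\{0,1\}^4$ have sixteen distinct rows and constant product. Up to column signs they form $X_{16}$. On $T$, every column of our matrix is one of these five, and all five occur. ∎

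## 4. Proof of Theorem 1

We begin with three consequences of (1).

First, any $m$ rows have rank
$$d\ge mn/N. \tag{9}$$
Indeed, the sum of their matrices $x_jx_j^{\mathsf T}$ has trace $mn$ and eigenvalues at most $N$. (The same estimate is used for spherical designs in [8].)

Second, for $\xi\in\{\pm1\}^n$, the numbers $t_j=\langle\xi,x_j\rangle/n$ satisfy
$$\sum_jt_j^2=N/n. \tag{10}$$

Third, a 16-block of type $(n_1,\dots,n_5)$ has squared singular values $16n_l$. If it occurs in $X$, then
$$n_l\le N/16. \tag{11}$$

We also note that the inner products of a row of a 16-block with its sixteen rows are the numbers $\sum_l\epsilon_ln_l$, where $\epsilon\in\{\pm1\}^5$ and $\prod\epsilon_l=1$. Their squares sum to $16\sum n_l^2\ge16n^2/5$.

**Structure.** Let $n>7N/24$. No row is repeated. To see this, take $\xi$ to be a row. By (1), $\sum t_j^2x_j(1)=0$. So the rows with $x_j(1)=\xi(1)$ contribute exactly $N/(2n)<2$ to (10), and $\xi$ occurs only once.

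Remove a maximal family of disjoint mirror pairs and 16-blocks. Each has vanishing third moment. Suppose the set $S$ of remaining rows is nonempty. By (9) and Proposition 6, it contains a set $T$ of fifteen rows of a 16-block. Let $\xi$ be the sixteenth row of that block. Then
$$\sum_{j\in S\setminus T}x_j^{\otimes3}=\xi^{\otimes3}. \tag{12}$$
Since $\sum_Tt_j^2\ge16/5-1$, equations (10) and (12) give
$$\sum_{S\setminus T}t_j^2<\frac{24}7-\frac{11}5=\frac{43}{35},\qquad\sum_{S\setminus T}t_j^3=1 .$$
So some $i\in S\setminus T$ has $t_i>35/43$.

Suppose $x_i(a)\ne\xi(a)$ for some $a$. By (12), $\sum_{S\setminus T}t_j^2x_j(a)\xi(a)=1$. Hence $\sum_{S\setminus T}t_j^2\ge1+2t_i^2>2$, a contradiction. Thus $x_i=\xi$, and $S$ contains a whole 16-block. This contradicts maximality and proves part 1.

If a 16-block occurs, then (11) gives $n\le5N/16$. This proves part 2.

**Sharpness.** Let $H$ be a Hadamard matrix. If $X$ has strength three, so does $H\otimes X$, with the same ratio $n/N$. Its normalized row inner products are those of $X$, together with zero. In particular, $H\otimes X_{16}$ has $n=5N/16$ and no mirror pair.

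For part 1 we use a partial foldover of the kind studied by Cheng, Mee and Yee [7]. Let $h_0=1,h_1,\dots,h_{11}$ be the columns of a Hadamard matrix of order 12. Index 48 rows by $(\sigma,\rho,i)\in\{\pm1\}^2\times\{1,\dots,12\}$, and take the 14 columns
$$\sigma h_0,\quad\sigma h_1,\quad\sigma\rho h_0,\quad\sigma\rho h_1,\quad\rho h_2,\ \dots,\ \rho h_{11}.$$
They are balanced and orthogonal. A product of three of them in which $\sigma$ and $\rho$ cancel equals $h_0h_l$ or $h_1h_l$ with $l\ge2$, so it sums to zero. Thus they form an $\mathrm{OA}(48,14)$, which we call $X_{48}$.

The inner product of two rows is
$$\sigma\sigma'(1+\rho\rho')A+\rho\rho'(12\delta_{ii'}-A),\qquad A=1+h_1(i)h_1(i')\in\{0,2\}.$$
For distinct rows it lies in $\{-10,-6,0,2,6\}$.

So $H\otimes X_{48}$ has $n=7N/24$ and no mirror pair, and its only inner product below $-3n/7$ is $-5n/7$. A 16-block in it would give the five inner products $2n_l-n$, which are at most $-4n/7$ by (11). Then every $n_l$ would equal $n/7$, contradicting $\sum n_l=n$. ∎

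## 5. Proof of Theorem 2

Projections of $H\otimes X_{16}$, with $H$ of order $k$, have strength three. So every GMA design has $B_1=B_2=B_3=0$ and is an $\mathrm{OA}(N,n)$. For such an array, expansion gives
$$M_4:=\sum_{i,j}\langle x_i,x_j\rangle^4=N^2(3n^2-2n+24B_4).$$
Hence a GMA design minimizes $M_4$ among these arrays. Decompose it by Theorem 1.

A row in a mirror pair contributes at least $2n^4$ to $M_4$. Since $X_{16}$ has strength four, a row in a 16-block contributes, within its own block, exactly
$$w(n_1,\dots,n_5)=16\Big[3\Big(\sum n_l^2\Big)^2-2\sum n_l^4\Big].$$
Let $w_*$ be the minimum of $w$ over the types allowed by (11). For these types, $\sum n_l^2\le kn<3n^2/14$. Also $\sum n_l^4\ge(\sum n_l^2)^2/5$. Therefore
$$w_*<16\cdot\tfrac{13}5\cdot\big(\tfrac3{14}\big)^2n^4<1.92\,n^4 .$$
The number of rows in mirror pairs is a multiple of 16. If it is nonzero, then
$$M_4\ge Nw_*+16(2n^4-w_*)>Nw_*+n^4. \tag{13}$$

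We construct a better design. Take a type attaining $w_*$. For the $l$th column $A_l$ of $X_{16}$, keep the columns $h\otimes A_l$ with $h$ in a uniformly random set of $n_l$ columns of $H$. Make the five choices independently. In total, $v=5k-n<N/48$ columns of $H\otimes X_{16}$ are omitted.

Consider two rows belonging to different rows of $H$. They are orthogonal in $H\otimes X_{16}$, so their new inner product is minus the contribution of the omitted columns. That contribution is a sum of five independent samples without replacement from balanced populations of signs, with total sample size $v$.

The expectation of a convex function of a sample sum does not decrease when one samples with replacement instead [10, Theorem 4]. So the fourth moment is at most that of a sum of $v$ independent signs, which is at most $3v^2$. Some choice therefore has
$$M_4\le Nw_*+3v^2N^2<Nw_*+N^4/768<Nw_*+n^4/5 .$$
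Comparison with (13) shows that a GMA design consists of 16-blocks only.

Now let $n=5N/16$. By (11), every block has type $(k,k,k,k,k)$. A row's own block then accounts for the whole sum (10), so rows in different blocks are orthogonal. Hence all $\mathrm{OA}(N,n)$ made of 16-blocks have the same distribution of distances between rows. By the MacWilliams identities, this distribution determines every $B_l$. So all these arrays have GMA. They include $H\otimes X_{16}$, and in particular the repeated doubles of $X_{16}$. ∎

## 6. Proof of Theorem 4

We use Mirandola and Zémor's version of Kneser's theorem [12, Theorem 3.3]. For nonzero subspaces $A,B\subseteq\mathbb R^m$,
$$\dim(A\cdot B)\ge\dim A+\dim B-\dim\operatorname{St}(A\cdot B).$$
Here $\operatorname{St}(Y)=\{f:fY\subseteq Y\}$ is an algebra, spanned by indicators of disjoint sets.

Partition the design into minimal nonempty sets with vanishing third moment. Let $S$ be one of them, with $m$ points and rank $d$. Let $V\subseteq\mathbb R^S$ consist of the restrictions of linear forms. Then $V\perp V\cdot V$.

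If $1_T$ stabilizes $V\cdot V$, then $T$ has vanishing third moment. By minimality, the stabilizer consists of the constants. Hence
$$m\ge\dim V+\dim(V\cdot V)\ge3d-1 .$$
Inequality (9) holds here with the same proof, so
$$N/n\ge m/d\ge3-1/d .$$
If $N<5n/2$, then $d=1$ for every part. Each part is then an antipodal pair.

Now let $(n,N)=(5,13)$. The same inequalities show that each part is an antipodal pair or has $(d,m)=(2,5)$. So there are four pairs and one coplanar set of five points.

Regard those five points as unit complex numbers $z_j$. Then $\sum z_j=\sum z_j^3=0$. By Newton's identities their elementary symmetric functions satisfy $e_1=e_3=0$, and conjugation gives $e_4=e_2=0$. So they form a regular pentagon.

The pentagon contributes $\frac52P$ to $\sum x_jx_j^{\mathsf T}$, where $P$ is the projection onto its plane. The four pairs must then contribute $\frac{13}5I-\frac52P$. This matrix has rank 5, while four pairs span at most four dimensions. This is a contradiction. ∎
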